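\documentclass[prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\newcommand{\nn}{\nonumber}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Two-loop gauge corrections to muon $g-2$ from $SU(2)_L$ multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the two-loop gauge corrections to the chirally enhanced muon $g-2$ in models with three heavy multiplets, either one fermion and two scalars or two fermions and one scalar. Isospins, hypercharges and colors are arbitrary, and $W$, $B$ and gluon exchanges are all included. For general masses the result is a finite sum of Euler integrals. For equal masses it is a combination of Casimir invariants with rational coefficients. Earlier two-loop results for such loops cover vector-like gauge interactions only, and we recover them in the limits that we compare. In the quartet model of Nomura and Okada the correction is $+14\%$ at fixed pole masses. It reaches $24\%$ for a quintet fermion and $50\%$ for a septet fermion.
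\end{abstract}
\maketitle

\section{Introduction}

The final Fermilab measurement of the muon anomalous magnetic moment (muon $g-2$)~\cite{FNAL} and the 2025 standard model (SM) prediction~\cite{WP25} differ by
\begin{align}
\Delta a_\mu=(38\pm63)\times10^{-11}.
\label{eq:exp}
\end{align}
The former anomaly has thus become a constraint. It is strongest when the chirality of the muon is flipped inside a loop of heavy particles, in which case it probes masses of several TeV~\cite{Athron}.

The basic models of this kind contain three new $SU(2)_L$ multiplets~\cite{Calibbi,CH}. Nomura and Okada~\cite{NO} proposed one in which a quartet fermion and a quartet scalar accompany the triplet of the type-II seesaw, and they evaluated muon $g-2$ at one loop. Large multiplets, however, couple strongly to the $W$ boson. The expansion parameter for isospin $j$ is $g^2j(j+1)/16\pi^2$, so the one-loop result may not be accurate.

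Several parts of the next order are known. The running of the dipole operators and their low-energy matrix elements are model independent~\cite{DG,Alonso,Dekens,Aebischer}. Two-loop photonic corrections to a fermion-scalar loop were obtained in Ref.~\cite{vW} for the case in which one of the two particles is neutral. Two-loop Yukawa corrections were recently calculated in a model with vector-like leptons~\cite{Mohling}. The work closest to ours is that of Bobeth, Misiak and Urban~\cite{BMU}, who found the gluonic corrections to $b\to s\gamma$ for a heavy fermion and a heavy scalar in arbitrary color representations (see also Ref.~\cite{CDGG}).

The gauge interactions in Refs.~\cite{vW,BMU,CDGG} are vector-like, and the chirality flip is gauge invariant. The electroweak case is different. The two chiralities of the muon belong to different representations, and the Higgs field changes the representation inside the loop. To our knowledge the corresponding two-loop matching has not been available for general multiplets.

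In this paper we provide this matching for both classes of three-field models. The result for arbitrary masses is Eq.~\eqref{eq:master}, and its closed form for equal masses is given in Eqs.~\eqref{eq:resI}--\eqref{eq:resL}. Sec.~II sets up the models and derives the two-loop formula. Sec.~III evaluates it, checks it, and applies it to the model of Ref.~\cite{NO} and to larger multiplets. Sec.~IV contains a summary.

\section{Model setup and two-loop formulation}

\begin{table}[t]
\begin{tabular}{|c||c|c|c||c|c|c|}\hline\hline
 & ~$L$~ & ~$e_R$~ & ~$H$~ & $X$ & $a$ & $b$\\\hline\hline
$SU(2)_L$ & $\bm2$ & $\bm1$ & $\bm2$ & $2j+1$ & $2j'+1$ & $2j+1$\\\hline
$U(1)_Y$ & $-\frac12$ & $-1$ & $\frac12$ & $Y_X$ & $-\frac12-Y_X$ & $-1-Y_X$\\\hline
class I & & & & $\psi$ & $\phi_a$ & $\phi_b$\\\hline
class II & & & & $\phi$ & $\psi_a$ & $\psi_b$\\\hline
\end{tabular}
\caption{Charge assignments, with $j'=j\pm\frac12$. The field $X$ may have any color, and $a,b$ have the conjugate color.}
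\label{tab:fields}
\end{table}

We add vector-like fermions $\psi$ and scalars $\phi$ as in Table~\ref{tab:fields}. The relevant interactions are
\begin{align}
-{\cal L}_{\rm I}&=y_L\bar L\psi\phi_a+y_R\bar\psi\phi_b^\dagger e_R+\kappa\,\phi_a^\dagger\phi_bH+{\rm h.c.},\\
-{\cal L}_{\rm II}&=y_L\bar L\psi_a\phi+y_R\bar\psi_b\phi^\dagger e_R+\bar\psi_a(\lambda_RP_R+\lambda_LP_L)\psi_bH+{\rm h.c.}
\end{align}
In both classes the Higgs field converts $b$ into $a$, while $X$ is a spectator. We assume that the new fields are much heavier than $v\simeq246$ GeV and that their mixing with SM fields is negligible. We keep the terms linear in $y_Ly_R\kappa$ or $y_Ly_R\lambda_{R,L}$, to first order in the Casimir invariants
\begin{align}
C_i=g_s^2C_3(i)+g^2j_i(j_i+1)+g'^2Y_i^2 .
\end{align}

Let $\xi$ be the sum of products of Clebsch-Gordan coefficients in the one-loop graph. We write $\langle O\rangle$ for the same sum with $O$ inserted, divided by $\xi$. The projection theorem gives $\langle T_X^c\rangle=\rho\,T_L^c$, with $\rho=\frac23[j(j+1)-j'(j'+1)+\frac34]$. For the muon we set $Q=-1$ and $T=T_L^3=-\frac12$, and we define
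\begin{align}
t=\rho T=\begin{cases}-(j+1)/3&(j'=j-\frac12),\\ j/3&(j'=j+\frac12),\end{cases}
\qquad
q=\begin{cases}Y_X+t&(\text{I}),\\ Q-Y_X-t&(\text{II}).\end{cases}
\end{align}
Thus $q$ is the mean electric charge of the fermion in the loop.

\subsection{Dipole coefficient at one loop}

We work in Euclidean space with $d=4-2\ep$ and anticommuting $\gamma_5$. The background~\cite{Abbott} consists of a constant neutral Higgs field and a constant electromagnetic field $F_{\mu\nu}$, which includes the factor $e$. With $\Pi=-iD$ we have
\begin{align}
[\Pi_\mu,\Pi_\nu]=iQF_{\mu\nu},\qquad \slashed\Pi^2=\Pi^2+Q\FF,\qquad \FF\equiv\tfrac i2\gamma_\mu\gamma_\nu F_{\mu\nu}.
\end{align}
The matching coefficient is obtained by expanding the lepton two-point function in $\Pi$ and $F$ before integration, with massless SM fields. At dimension six the chirality-flipping structures are $\Pi^2$ and $\FF$. The equation of motion $\slashed\Pi=0$ turns the first into $-Q\FF$.

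We call the resulting coefficient of $\FF$ $\cD=\cD^{(1)}+\cD^{(2)}/16\pi^2$, normalized so that
\begin{align}
\Delta a_\mu(\mu)=-\frac{m_\mu v\,\xi}{8\sqrt2\,\pi^2}\,{\rm Re}\Big[y_Ly_R\times
\begin{cases}\kappa\,\cD_{\rm I}&(\text{I})\\ \lambda_R\cD_R+\lambda_L\cD_L&(\text{II})\end{cases}\Big].
\label{eq:amu}
\end{align}
This is the short-distance value at the scale $\mu$, before the model-independent running. In the SM effective field theory (SMEFT) it is proportional to $C_{eB}/g'-C_{eW}/g$.

Let $u=l^2$, $G_i=1/(u+m_i^2)$ and $\int_l=\int d^dl/\pi^{d/2}$, with the usual $\overline{\rm MS}$ factor understood. A prime on a function denotes its derivative, and $\hat f=f'+(2u/d)f''$. To first order in $F$, and apart from their Schwinger phases~\cite{Schwinger}, the scalar propagator is $G$ and the fermion and Feynman-gauge vector propagators are
\begin{align}
\cS&=-i\slashed lA+B+Q_i\Big(-\frac i2A'\{\slashed l,\FF\}+B'\FF\Big),\qquad A=G,\quad B=mG,\label{eq:S}\\
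D_{\mu\nu}&=\frac{\delta_{\mu\nu}}{K}-\frac{2iQ_VF_{\mu\nu}}{K^2},\qquad K=k^2 .
\end{align}
Here $Q_i$ and $Q_V$ are the charges of the lines. The Higgs insertion replaces one heavy propagator by
\begin{align}
\kappa:&\quad G\to G_aG_b,\nn\\
\lambda_R:&\quad \cS\to\cS_aP_R\cS_b=\big[m_am_bP_R-uP_L-i\slashed l\,(m_bP_R+m_aP_L)\big]G_aG_b,
\label{eq:ins}
\end{align}
and $P_R\leftrightarrow P_L$ for $\lambda_L$. The terms linear in $F$ still follow from Eq.~\eqref{eq:S} with the new $A$ and $B$. Since the Dirac string acts on $e_R$, we keep $P_R$ when an even number of $\gamma$ matrices stands to the right of this propagator, and $P_L$ otherwise.

Expanding the one-loop graph gives $\cD^{(1)}=\int_l G\,(qB'-Q\hat B)$. We also need the dipole for a general gauge field, under which $X$, $L$ and $e_R$ have generators $T_X$, $T_L$ and $T_e$. It follows from the same expansion with separate covariant momenta for the two leptons. We use $2\Pi_L\cdot\Pi_e=\Pi_L^2+\Pi_e^2-\Pi_H^2$, where the last term does not produce a dipole. With $f=T_LG_a'G_b+T_eG_aG_b'$ the result is
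\begin{align}
\cD^{(1)}_{\rm I}&=m_\psi\int_lG_X'\Big[T_XG_aG_b+\frac{2u}df\Big],\nn\\
\cD^{(1)}_R&=-m_am_b\int_lG_X\Big[T_X(G_aG_b)'+\frac{2u}df'\Big],\label{eq:oneloop}\\
\cD^{(1)}_L&=\int_lG_X\Big[T_X(uG_aG_b)'+\frac2d(u^2f)'\Big].\nn
\end{align}
We denote by $d_B$ its value for $(T_X,T_L,T_e)=(Y_X,-\frac12,-1)$, and by $d_W$ its value for $(\rho,1,0)$. The photon dipole is $\cD^{(1)}=d_B+Td_W$.

\subsection{Two-loop graphs}

We first show that the Higgs leg can be omitted. In the background Landau gauge the vector boson does not couple to a covariantly constant $H$. The Landau propagator is $D_{\mu\nu}-\Pi_\mu\Pi^{-4}\Pi_\nu$, and its second term is the propagator of a pure gauge field $\Pi_\mu\alpha$. A gauge rotation of the leptons and heavy fields removes this field, at the cost of rotating $H$ and the external spinors. Terms with a rotated spinor carry the inverse propagator $\slashed\Pi$ and vanish on shell. The rotation of $H$ gives the one-loop amplitude times $\langle\alpha^2\rangle$, which is scaleless. We may therefore use $D_{\mu\nu}$ and attach it only to the lines $L$, $e_R$, $X$, $a$ and $b$.

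Seagull graphs and corrections to external legs are also scaleless. Six topologies remain, which we name after the two lines joined by the vector boson. Their integrands at $F=0$ are
\begin{align}
\phi\phi&:\ B\,G_1G_2G_3\,n_\mu n_\nu D_{\mu\nu}, &
\psi\psi&:\ -G\,\cS_1\gamma_\mu\cS_2\gamma_\nu\cS_3D_{\mu\nu},\nn\\
\psi\phi&:\ -G_1G_2\,\cS_1i\gamma_\mu\cS_2\,n_\nu D_{\mu\nu}, &
\ell\psi&:\ G\,\cS_1i\gamma_\mu\cS_2\,\slashed k^{-1}\gamma_\nu D_{\mu\nu},\label{eq:strings}\\
\ell\phi&:\ B\,G_1G_2\,n_\mu\slashed k^{-1}\gamma_\nu D_{\mu\nu}, &
\ell\ell&:\ \gamma_\mu\slashed k^{-1}B_1G_2\,\slashed k^{-1}\gamma_\nu D_{\mu\nu}.\nn
\end{align}
Propagators labeled 2 depend on $l_2$, and all other heavy propagators depend on $l_1$. We use
\begin{gather}
k=l_2-l_1,\quad n=l_1+l_2,\quad u=l_1^2,\quad u_2=l_2^2,\quad w=l_1\cdot l_2,\quad r_i=l_i\cdot k,\nn\\
\Omega=uu_2-w^2,\qquad \delta=d-2,\qquad \eta=(d-4)/d .
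\end{gather}
In $\ell\psi$ and $\ell\phi$, segment 2 is the one spanned by the vector boson. In $\psi\phi$, side 1 is the one that contains the Higgs insertion. The first or only fermion segment has charge $Q_1$, and a second fermion segment has charge $Q_2=Q_1-Q_V$. In $\ell\phi$ the scalar segments have charges $Q-Q_1$ and $Q-Q_1-Q_V$.

There are three sources of terms linear in $F$.

(i) The spin terms of $\cS$ and $D_{\mu\nu}$ contribute directly.

(ii) The charge $Q$ of the muon flows along a path through the graph. Along this path we replace the external momentum by $\Pi$, keep the order of the factors, and expand to second order. After the angular average we use
\begin{align}
\Pi_\mu\Pi_\nu\to Q\Big(-\frac{\delta_{\mu\nu}}d\FF+\frac i2F_{\mu\nu}\Big).
\end{align}
As the path we take the fermion in $\phi\phi$, the scalar in $\psi\psi$ and $\psi\phi$, and the vector in $\ell\ell$. In $\ell\psi$ and $\ell\phi$ we take the lepton followed by the undivided heavy line. The expansion of $(\slashed k+\slashed\Pi)^{-1}$ then already includes the part of the lepton spin term proportional to $Q$.

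(iii) The remaining charges circulate. Each graph consists of three chains joining two vertices, and their charges add up to zero. The Schwinger phases then amount to multiplying the factors in a chain of charge $\tilde Q$ by the rule $f\star h=fh+\frac i2\tilde QF_{\mu\nu}\partial_\mu f\,\partial_\nu h$. The momentum at a scalar vertex counts as a factor in its chain. For example, the scalar-fermion chain and the lepton-vector chain are
\begin{align}
G\star\cS_1=G\cS_1-\frac i2Q_1G'A_1[\slashed l_1,\FF],\qquad
\frac{\slashed k\gamma_\mu}{K^2}+\frac{Q_V}{K^3}\big(\FF\slashed k\gamma_\mu-2iF_{\mu\nu}\slashed k\gamma_\nu\big).
\end{align}

The Dirac algebra requires $\gamma_\mu\FF\gamma_\mu=(d-4)\FF$, $\gamma_\mu\{\slashed l,\FF\}\gamma_\mu=(6-d)\{\slashed l,\FF\}$, and the angular averages
\begin{align}
\slashed p\,\FF\slashed p'\to\eta\,(p\cdot p')\FF,\qquad
\frac i2F_{\mu\nu}p_\mu p'_\nu\,\slashed s\slashed s'\to\frac{(p\cdot s)(p'\cdot s')-(p\cdot s')(p'\cdot s)}{d(d-1)}\FF .
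\end{align}
Applying (i)--(iii) to Eq.~\eqref{eq:strings}, we obtain the following coefficients of $\FF$. The two self-energy topologies give
\begin{align}
I_{\phi\phi}={}&G_1G_2G_3\,(Q_1B'-Q\hat B)\,\frac{2u+2u_2-K}K,\label{eq:Iff}\\
I_{\psi\psi}={}&Q_1G\Big[-\frac{dE'B_2+\delta N'A_2w}K+\frac{4A_1A_3B_2r_1-\frac{2\delta}dNA_2r_2}{K^2}\Big]
+Q\hat G\,\frac{dEB_2+\delta NA_2w}K\nn\\
&-Q_2G\,\frac{(d-4)\tilde EB_2'+\frac{\delta(d-6)}dNA_2'w}K+4Q_VG\,\frac{\tilde EB_2+\frac\delta dNA_2w}{K^2},
\end{align}
where $E=B_1B_3-uA_1A_3$, $\tilde E=B_1B_3-\eta uA_1A_3$ and $N=A_1B_3+B_1A_3$. With $f_1=G_1A_1$ and $f_2=G_2B_2$, the exchange inside the loop gives
\begin{align}
I_{\psi\phi}={}&-\frac1K\Big\{Q_1f_2\Big[\frac{u+w}d(\delta G_1A_1'-2G_1'A_1)-\frac{2u}df_1'-f_1\Big]\nn\\
&\qquad+Q_2f_1\Big[(u+w)G_2B_2'+\frac{2w}df_2'\Big]+4(Q_1-Q_2)f_1f_2\frac{u+w}{dK}\nn\\
&\qquad+QA_1B_2\Big[4G_1'G_2'\Big(\frac\Omega{d-1}-\frac{u(w+u_2)}d\Big)-\frac{8w}dG_1G_2'\nn\\
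&\qquad\qquad\qquad-(u+w)(\hat G_1G_2+G_1\hat G_2)\Big]\Big\}+(1\leftrightarrow2).
\end{align}
With $\omega=2-(d-4)^2/d$, the graphs attached to the external leptons give
\begin{align}
I_{\ell\psi}={}&\frac{r_1}{K^2}\Big[\frac\delta dQ_1(2G'A_1-\delta GA_1')B_2+\omega Q_2GA_1B_2'+\delta Q\hat GA_1B_2\Big]\nn\\
&+\frac{r_2}{K^2}\Big[d\,(Q_1GB_1'-Q\hat GB_1)A_2+\delta\eta\,Q_2GB_1A_2'\Big]\nn\\
&+\frac G{K^3}\Big[r_1A_1B_2\Big(\omega Q_V+\frac{4\delta}d(Q_V-Q)\Big)+r_2B_1A_2\Big(\frac{4\delta}dQ-(\omega+2)Q_V\Big)\Big]\nn\\
&+\frac{4\delta}d\frac{QG'}{K^3}\Big[A_1B_2\Big(uK-\frac{d\,\Omega}{d-1}\Big)+B_1A_2\Big(\frac{(d+2)\Omega}{d-1}-wK\Big)\Big],\\
I_{\ell\phi}={}&G_1\Big[(Q_1B'-Q\hat B)G_2\frac{r_1+r_2}{K^2}+\frac{8\delta\,QB'G_2\Omega}{d(d-1)K^3}+\eta Q_VBG_2\frac{r_1+r_2}{K^3}\nn\\
&\qquad-\frac2d(2Q-2Q_1-Q_V)BG_2'\frac{r_2}{K^2}\Big],\\
I_{\ell\ell}={}&\big[(d-4)Q-4Q_V\big]\frac{B_1G_2}{K^3}.\label{eq:Ill}
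\end{align}
The last term of $I_{\ell\phi}$ combines two phase terms by an integration by parts in $l_1$ at fixed $k$. In $I_{\ell\ell}$ we integrated by parts in $k$ and dropped terms of the form $(d-4)^2$ times a simple pole. The graphs with the vector boson on the outgoing lepton are the mirror images of $\ell\psi$ and $\ell\phi$.

All numerators are polynomials in $u$, $u_2$ and $K$, since $2w=u+u_2-K$. After partial fractions, each term is a standard vacuum integral. One Feynman parameter and the radial integral over $k$ give
\begin{align}
V(\alpha,\beta,\nu)&\equiv\int_{l_1}\!\int_{l_2}\frac1{(u+m_1^2)^\alpha(u_2+m_2^2)^\beta K^\nu}\nn\\
&=\frac{\Gamma(\frac d2-\nu)\Gamma(\alpha+\beta+\nu-d)}{\Gamma(\frac d2)\Gamma(\alpha)\Gamma(\beta)}
\int_0^1\!dx\,\frac{x^{\alpha+\nu-1-d/2}(1-x)^{\beta+\nu-1-d/2}}{[xm_1^2+(1-x)m_2^2]^{\alpha+\beta+\nu-d}} .
\label{eq:V}
\end{align}

\subsection{Group factors}

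\begin{table}[t]
\begin{tabular}{|c|c|c||c|c|c|}\hline\hline
graph & $2c$ & $\langle cQ_V\rangle/g^2$ & graph & $2c$ & $\langle cQ_V\rangle/g^2$\\\hline\hline
$XX$ & $2C_X$ & $t$ & $ab$ & $C_a+C_b-C_H$ & 0\\
$aa$ & $2C_a$ & $T-t$ & $bb$ & $2C_b$ & $-t$\\
$Xa$ & $C_L-C_X-C_a$ & 0 & $Xb$ & $C_e-C_X-C_b$ & $-\sigma t$\\
$LX$ & $C_L+C_X-C_a$ & $t$ & $eX$ & $C_e+C_X-C_b$ & 0\\
$La$ & $C_L+C_a-C_X$ & $T-t$ & $eb$ & $C_e+C_b-C_X$ & 0\\
$Lb$ & $C_e+C_a-C_X-C_H$ & $-t$ & $ea$ & $C_L+C_b-C_X-C_H$ & 0\\
$Le$ & $C_L+C_e-C_H$ & 0 & & & \\\hline
\end{tabular}
\caption{Group factors of the thirteen graphs, with $\sigma=+1$ in class I and $\sigma=-1$ in class II.}
\label{tab:group}
\end{table}

Placing the Higgs insertion in all possible ways gives thirteen graphs. Each carries a product $c$ of two generators, including the gauge couplings, and each integrand is linear in $Q$, $Q_1$ and $Q_V$. The generators are conserved at the three vertices:
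\begin{align}
T_X+T_b=T_e,\qquad T_b+T_H=T_a,\qquad T_X+T_a=T_L .
\end{align}
Squaring these relations, together with $T_e+T_H=T_L$, gives the values of $c$ in Table~\ref{tab:group}.

The electric charge commutes with $c$ except for $W^\pm$ exchange. There we use $[T^3,T^c]T^c=T^3=-T^c[T^3,T^c]$, the relation $T_b^c=-T_X^c$ on the singlet $e_R$, and $\langle T_X^c\rangle=\rho T_L^c$. For instance, the $SU(2)_L$ factor of the graph $LX$ with the photon on the inner segment is
\begin{align}
T_L^c\langle T_X^3T_X^c\rangle=T_L^c\langle T_X^cT_X^3\rangle+\rho\,T_L^c[T_L^3,T_L^c]=\tfrac34\rho\,t-t .
\label{eq:LX}
\end{align}
On the outer segment it is $\frac34\rho t$, and the difference is $\langle cQ_V\rangle/g^2=t$. The other entries follow in the same way.

We have $\langle cQ_1\rangle=cq$ in every graph except $Lb$. In that graph $T_b^c=-T_X^c$ acts before the photon, so Eq.~\eqref{eq:LX} gives
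\begin{align}
\langle cQ_1\rangle_{Lb}=cq+\sigma g^2t .
\label{eq:Lb}
\end{align}

\subsection{Renormalization and RG evolution}

The ultraviolet poles are removed by the $\overline{\rm MS}$ counterterms. In units of $1/(16\pi^2\ep)$ their gauge parts are
\begin{align}
\frac{\delta m_\psi}{m_\psi}=-3C_\psi,\quad \frac{\delta m_\phi^2}{m_\phi^2}=-3C_\phi,\quad
\frac{\delta y}y=-\frac32(C+C'),\quad \frac{\delta\kappa}\kappa=-\frac32(C_a+C_b+C_H).
\label{eq:ct}
\end{align}
Here $y$ is any of $y_{L,R}$ and $\lambda_{L,R}$, and $C,C'$ belong to the two fermions at its vertex. Inserting these shifts into the $d$-dimensional one-loop amplitude defines $\cD_{\rm ct}$.

The remaining poles are infrared, and they must equal the ultraviolet poles of the SMEFT. The gauge terms of its renormalization group (RG) equations are~\cite{Alonso}
\begin{align}
16\pi^2\frac{dC_{eB}}{d\ln\mu}&=\Big(\frac{151}{12}g'^2-\frac94g^2\Big)C_{eB}-\frac32gg'C_{eW},\nn\\
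16\pi^2\frac{dC_{eW}}{d\ln\mu}&=\Big(\frac14g'^2-\frac{11}{12}g^2\Big)C_{eW}-\frac12gg'C_{eB}.
\end{align}
With $(C_{eB},C_{eW})\propto(g'd_B,\,g\,d_W/2)$ and the SM running of $g$ and $g'$, they become
\begin{align}
16\pi^2\frac{d\cD}{d\ln\mu}=2{\cal P},\qquad {\cal P}=\frac{g'^2-9g^2}8\,\cD^{(1)}+3g'^2d_B-\frac32g^2d_W .
\label{eq:P}
\end{align}
The renormalized two-loop coefficient for arbitrary masses and representations is therefore
\begin{align}
\cD^{(2)}=\lim_{\ep\to0}\Big[\sum_{\rm graphs}\int_{l_1}\!\int_{l_2}\langle c\,I\rangle+\cD_{\rm ct}-\frac{\cal P}\ep\Big].
\label{eq:master}
\end{align}
In this formula ${\cal P}$ is evaluated with the $d$-dimensional Eq.~\eqref{eq:oneloop}. The first term is the finite sum of Euler integrals specified by Eqs.~\eqref{eq:ins}, \eqref{eq:Iff}--\eqref{eq:V}, \eqref{eq:Lb} and Table~\ref{tab:group}.

\section{Results and phenomenology}

\subsection{Closed form for equal masses}

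\begin{table}[p]
\renewcommand{\arraystretch}{0.9}
\begin{tabular}{|c|c||c|c|c|}\hline\hline
case & graph & $Q_1$ & $Q$ & $Q_V$\\\hline\hline
I & $XX$ & $(2/3,\,19/18)$ & $(-7/30,\,-89/180)$ & $(-2/3,\,-2/3)$\\
 & $aa$ & $(-1/12,\,1/72)$ & $(1/60,\,-17/360)$ & 0\\
 & $ab$ & $(-1/6,\,-7/18)$ & $(1/12,\,1/6)$ & 0\\
 & $Xa$ & $(1/6,\,5/9)$ & $(-1/12,\,-13/36)$ & $(0,\,-1/4)$\\
 & $LX$ & $(-2/3,\,-2/9)$ & $(1/6,\,13/72)$ & $(2/3,\,25/72)$\\
 & $La$ & $(-1/6,\,-11/36)$ & $(1/6,\,5/18)$ & $(0,\,-1/24)$\\
 & $Lb$ & $(0,\,-1/4)$ & $(1/12,\,7/24)$ & $(0,\,-1/12)$\\
 & $Le$ & 0 & $(0,\,-1/6)$ & $(-1/3,\,-1/9)$\\\hline
$R$ & $XX$ & $(-1/6,\,1/36)$ & $(-1/30,\,-23/180)$ & 0\\
 & $aa$ & $(5/6,\,55/36)$ & $(-2/15,\,-29/90)$ & $(-2/3,\,-2/3)$\\
 & $ab$ & $(-4/3,\,-17/18)$ & $(1/3,\,1/4)$ & $(0,\,-1/2)$\\
 & $Xa$ & $(1/3,\,17/18)$ & $(-1/12,\,-29/72)$ & $(0,\,-1/4)$\\
 & $LX$ & $(-1/3,\,-4/9)$ & $(1/4,\,25/72)$ & $(0,\,-1/24)$\\
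 & $La$ & $(-4/3,\,-7/9)$ & $(1/12,\,5/36)$ & $(2/3,\,25/72)$\\
 & $Lb$ & 0 & $(-1/4,\,1/72)$ & $(2/3,\,5/36)$\\
 & $Le$ & 0 & $(0,\,-1/6)$ & $(-1/3,\,-1/9)$\\\hline
$0$ & $XX$ & $(-1/2,\,2/3)$ & $(1/12,\,-2/9)$ & 0\\
 & $aa$ & $(3/2,\,7/12)$ & $(-5/12,\,-5/18)$ & $(-4/3,\,29/36)$\\
 & $ab$ & $(-2,\,0)$ & $(2/3,\,0)$ & $(2/3,\,-1/9)$\\
 & $Xa$ & $(1/2,\,1/2)$ & $(-1/6,\,-31/72)$ & $(-2/3,\,13/36)$\\
 & $LX$ & $(-1/2,\,0)$ & $(1/2,\,-1/12)$ & $(0,\,-1/6)$\\
 & $La$ & $(-2,\,2)$ & $(1/3,\,0)$ & $(4/3,\,-14/9)$\\
 & $Lb$ & $(0,\,1)$ & $(-1/3,\,1/3)$ & $(2/3,\,-29/18)$\\
 & $Le$ & 0 & $(0,\,-1/3)$ & $(-2/3,\,10/9)$\\\hline
\end{tabular}
\caption{Coefficients of $Q_1$, $Q$ and $Q_V$ in $\int\!\!\int I$ for equal masses and $\mu=M=1$. An entry $(x,y)$ means $x/\ep+y$. Mirror graphs, related by $(L,a)\leftrightarrow(e,b)$, have the same values.}
\label{tab:graphs}
\end{table}

We now take all $\overline{\rm MS}$ masses equal to $M$ at $\mu=M$, and use units $M=1$. Powers of $M$ are restored by $\cD_{\rm I}\propto M^{-3}$ and $\cD_{R,L}\propto M^{-2}$.

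The $x$ integral in Eq.~\eqref{eq:V} is then a beta function. A scalar insertion gives $G\to G^2$. A $\lambda_R$ insertion gives $A=B=G^2$, except that $B_2=G^2-G$ in the term $B_1B_2B_3$. For $\lambda_L$ the two forms of $B$ are interchanged. It is convenient to calculate $\cD_0\equiv\cD_R-\cD_L$ in place of $\cD_L$. Summed over the positions of the insertion, $\cD_0$ is also the loop without any insertion.

The integrals are collected in Table~\ref{tab:graphs}. As an example, the $Q_1$ entry of the graph $ab$ in class I is
\begin{align}
&-2V(3,2,1)-2V(4,1,1)+4V(4,2,1)+V(4,2,0)\nn\\
&\qquad=-\frac12-\Big(\frac1{3\ep}+\frac12\Big)+\frac49+\Big(\frac1{6\ep}+\frac16\Big)=-\frac1{6\ep}-\frac7{18}.
\end{align}
Since mirror graphs are equal, only the averages $(C_a+C_b)/2$ and $C_\ell=(C_L+C_e)/2$ appear. From now on $C_\phi$ in class I and $C_\psi$ in class II denote the first average.

For the subtractions we define
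\begin{align}
J(p,s)=-\frac{\Gamma(p+s-1+\ep)}{\Gamma(p)\Gamma(s)}\int_0^1dx\,x^p(1-x)^{s-1}[q-Q(1-x)] .
\end{align}
The one-loop terms of the cases I, $R$ and 0 are $\cD^{(1)}=J(p,s)\equiv h_qq+h_QQ$, with $(p,s)=(1,2)$, $(2,1)$ and $(1,1)$. Equations~\eqref{eq:ct} and \eqref{eq:P} become
\begin{align}
\cD_{\rm ct}&=-\frac3\ep\big[\bar C\,J(p,s)-2pC_\psi J(p+1,s)-sC_\phi J(p,s+1)\big],\\
{\cal P}&=(C_\ell-2C_H)\cD^{(1)}+Q\Big[2h_q\Big(C_\ell+C_\psi-C_\phi-\frac{1-\sigma}4C_H\Big)+h_Q(4C_\ell-C_H)\Big].
\label{eq:Peq}
\end{align}
In the three cases $\bar C$ is $C_\ell+2C_\psi+C_\phi+C_H/2$, $C_\ell+4C_\psi$ and $C_\ell+2C_\psi$, respectively.

All poles cancel in Eq.~\eqref{eq:master}. For instance, the coefficient of $qC_H$ in class I is
\begin{align}
\Big(\frac1{12\ep}+\frac49\Big)+\frac{1+\ep}{4\ep}-\frac{1+\ep}{3\ep}=\frac{13}{36}.
\label{eq:example}
\end{align}
Collecting all terms, we find $\cD^{(1)}_{\rm I}=-q/6+Q/12$, $\cD^{(1)}_R=-q/3+Q/12$, $\cD^{(1)}_L=q/6-Q/12$, and
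\begin{align}
\cD^{(2)}_{\rm I}={}&q\Big(\frac13C_\psi-\frac32C_\phi+\frac49C_\ell+\frac{13}{36}C_H\Big)\nn\\
&+Q\Big(-\frac4{45}C_\psi+\frac{31}{45}C_\phi-\frac19C_\ell-\frac16C_H\Big)-g^2\Big(\frac7{36}t+\frac1{24}T\Big),\label{eq:resI}\\
\cD^{(2)}_R={}&q\Big(\frac13C_\psi-\frac43C_\phi+\frac{19}{18}C_\ell-\frac7{36}C_H\Big)\nn\\
&+Q\Big(\frac{137}{360}C_\psi+\frac{37}{360}C_\phi-\frac5{72}C_\ell-\frac5{36}C_H\Big)+g^2\Big(\frac59t-\frac{23}{72}T\Big),\label{eq:resR}\\
\cD^{(2)}_L={}&q\Big(-\frac43C_\psi+2C_\phi-\frac{22}9C_\ell+\frac{29}{36}C_H\Big)\nn\\
&+Q\Big(-\frac{37}{90}C_\psi+\frac{11}{180}C_\phi+\frac49C_\ell+\frac1{36}C_H\Big)-g^2\Big(\frac7{36}t-\frac{31}{72}T\Big).\label{eq:resL}
\end{align}

If $M$ is instead the common pole mass, we use $m_\psi=M(1-4C_\psi/16\pi^2)$ and $m_\phi^2=M^2(1-7C_\phi/16\pi^2)$. This adds to $\cD^{(2)}$ the terms
\begin{align}
{\rm I}:&\quad -q\Big(\frac23C_\psi+\frac76C_\phi\Big)+Q\Big(\frac15C_\psi+\frac7{10}C_\phi\Big),\nn\\
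R:&\quad -q\Big(\frac43C_\psi+\frac76C_\phi\Big)+Q\Big(\frac2{15}C_\psi+\frac7{15}C_\phi\Big),\label{eq:pole}\\
L:&\quad \frac43qC_\psi-Q\Big(\frac8{15}C_\psi+\frac7{60}C_\phi\Big).\nn
\end{align}

We separate what is new from what is already implicit in Ref.~\cite{BMU}. If the insertion were a gauge singlet, with $C_H=0$, $C_a=C_b$ and $C_L=C_e$, the first three terms in each bracket could be obtained from that work by differentiation with respect to the masses. The electroweak result also needs the treatment of $C_a\neq C_b$ and $C_L\neq C_e$, the $C_H$ terms, and the explicit $g^2$ terms. These are new.

\subsection{Checks}

{\it Poles and scaling.} The poles cancel separately for each of the ten group structures in each of the three cases. Equation~\eqref{eq:Peq} is an independent input, so this tests both the integrands and the group factors. In addition, dimensional analysis requires that, for each topology, the sum of the I and $R$ insertions over all segments equal $(1+2\ep)$ times the loop without insertion. Table~\ref{tab:graphs} satisfies this identity.

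{\it Gauge independence.} In the Landau gauge, the $Q_1$ entries of the graphs $ab$, $Lb$ and $Le$ in class I are $-1/3$, $-1/6$ and $-1/(6\ep)-2/9$. They differ from those in Table~\ref{tab:graphs}. The coefficient of $C_H$, which is $-\frac12ab-Lb-\frac12Le$, is again $1/(12\ep)+4/9$, as in Eq.~\eqref{eq:example}.

{\it One loop.} For $\lambda_L=\lambda_R$ and representations up to triplets, our one-loop terms have the hypercharge dependence of Eq.~(3.1) of Ref.~\cite{CH}.

{\it QCD.} Without insertion we have $\cD^{(1)}_0=-q/2+Q/6$ and
\begin{align}
\cD^{(2)}_0=q\Big(\frac53C_\psi-\frac{10}3C_\phi+\frac72C_\ell\Big)+Q\Big(\frac{19}{24}C_\psi+\frac1{24}C_\phi-\frac{37}{72}C_\ell\Big).
\label{eq:res0}
\end{align}
For $b\to s\gamma$ this gives $362/81$ for the top-charged Higgs loop and $-1/81$ for the chargino-squark loop, in units of $g_s^2$. For $b\to sg$ we add $C_A/2=3/2$ times the finite parts of the $Q_V$ entries. These sum to $-67/18$ and $7/9$ for the two loops, and the totals are $181/108$ and $29/54$. The four numbers agree with the chirality-flipping terms in Eqs.~(47), (62), (48) and (66) of Ref.~\cite{BMU} at equal masses, where Eqs.~(47) and (48) carry a normalization factor $1/2$.

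{\it QED.} With pole masses, Eq.~\eqref{eq:res0} gives $\cD^{(2)}/\cD^{(1)}=-43e^2/3$ for a charged fermion and $2e^2/3$ for a charged scalar. To compare with Ref.~\cite{vW} we add $-2e^2$ from the low-energy matrix element (Eq.~(3.2) of Ref.~\cite{Aebischer}), and $-4e^2$ because the couplings of Ref.~\cite{vW} contain the on-shell muon mass. The resulting constants $-61/3$ and $-16/3$ are those of Eqs.~(35) and (36) of Ref.~\cite{vW} at equal masses.

\subsection{Size of the corrections}

The model of Ref.~\cite{NO} belongs to class I, with $\psi=(\bm4,\frac12)$, $\phi_a=\Delta^\dagger$ and $\phi_b=H_4^\dagger$. We normalize the largest Clebsch-Gordan coefficient at each vertex to one. The components $\psi^+$, $\psi^0$ and $\psi^-$ then enter with weights $\frac13$, $\frac23$ and 1, so that $\xi=2$, $t=-\frac56$ and $q=-\frac13$.\footnote{The component Lagrangian of Ref.~\cite{NO} has these weights in the opposite order, and our one-loop term differs from the one given there. The largest weight must belong to $\psi^-$, which has $T^3=-\frac32$ and is the only state obtained from $\mu_L$ and $\delta^0$.} The Casimir invariants are $C_\psi=(15g^2+g'^2)/4$ and $C_\phi=(23g^2+13g'^2)/8$. For a common pole mass $M$ we obtain
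\begin{align}
\Delta a_\mu(M)=1.29\times10^{-8}\,{\rm Re}\Big(y_Ly_R\frac\kappa M\Big)\Big(\frac{\rm TeV}M\Big)^2
\Big[1+\frac1{16\pi^2}\Big(\frac{533}{12}g^2+\frac{89}3g'^2\Big)\Big].
\end{align}
With $g^2=0.41$ and $g'^2=0.13$ the bracket is $1.14$. For comparison, the running from 1 TeV to $m_Z$ in Eq.~\eqref{eq:P} gives $+11\%$. The two-loop constant is thus as large as this electroweak logarithm.

The terms that have no vector-like counterpart are also significant. With $\overline{\rm MS}$ masses, the $C_H$ terms and the explicit $g^2$ terms change the coefficient of $g^2/16\pi^2$ in the bracket from $23.1$ to $15.2$.

\begin{table}[t]
\begin{tabular}{|c|c|c||c|c|c|}\hline\hline
$\psi$ & $j'$ & $\cD^{(1)}$ & $\cD^{(2)}/\cD^{(1)}$ (pole masses) & pole & $\overline{\rm MS}$\\\hline\hline
$(\bm1,0)$ & $1/2$ & $-1/12$ & $4g^2+\frac{109}{12}g'^2$ & $1.8\%$ & $0.5\%$\\
$(\bm3,0)$ & $1/2$ & $1/36$ & $\frac{169}6g^2+\frac{47}{12}g'^2$ & $7.6\%$ & $1.9\%$\\
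$(\bm4,\frac12)$ & $1$ & $-1/36$ & $\frac{533}{12}g^2+\frac{89}3g'^2$ & $14\%$ & $4.9\%$\\
$(\bm5,0)$ & $3/2$ & $1/12$ & $\frac{1081}{12}g^2+\frac{13}2g'^2$ & $24\%$ & $7.8\%$\\
$(\bm7,0)$ & $5/2$ & $5/36$ & $\frac{569}3g^2+\frac{421}{60}g'^2$ & $50\%$ & $17\%$\\\hline
\end{tabular}
\caption{Relative two-loop correction in colorless class I models, from Eqs.~\eqref{eq:resI} and \eqref{eq:pole} with $g^2=0.41$ and $g'^2=0.13$. The last two columns refer to equal pole masses and equal $\overline{\rm MS}$ masses.}
\label{tab:size}
\end{table}

Table~\ref{tab:size} shows how the correction grows with the multiplet. At large $j$ and fixed $Y_X$ it approaches
\begin{align}
\frac{\cD^{(2)}}{16\pi^2\cD^{(1)}}\to\frac{g^2j^2}{16\pi^2}\times
\begin{cases}(18,\ 21/2,\ 12)&\text{pole masses},\\ (7,\ 3,\ 4)&\overline{\rm MS}\text{ masses},\end{cases}
\end{align}
for the cases $({\rm I},R,L)$. It is positive in all three, and much of it comes from the use of pole masses.

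Since $\Delta a_\mu\propto1/M^2$ at fixed $y_{L,R}$ and $\kappa/M$, the lower limit on the pole mass from Eq.~\eqref{eq:exp} rises by about $7\%$ for the quartet, $11\%$ for the quintet and $22\%$ for the septet. For the septet the correction is so large that the next order may also matter.

\section{Summary and discussion}

We have calculated the two-loop gauge corrections to the chirally enhanced photon dipole of the muon in both classes of three-field models, for multiplets of any size. Equation~\eqref{eq:master} holds for arbitrary masses, and Eqs.~\eqref{eq:resI}--\eqref{eq:resL} give it in closed form for equal masses. The poles agree with the SMEFT anomalous dimensions, and the finite parts agree with the published QCD and QED results in the limits compared. At fixed pole masses the correction increases the contribution of the quartet model of Ref.~\cite{NO} by $14\%$, and it grows as $j^2$ for larger multiplets.

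The running and the thresholds below $M$ are known at one loop~\cite{Alonso,Dekens,Aebischer}. At this order they involve the $Z$ and $W$ dipoles only through the one-loop expressions in Eq.~\eqref{eq:oneloop}. Our result therefore supplies the missing part of the next-to-leading gauge correction to $\Delta a_\mu$ in these models. The imaginary part of the same coupling product gives the muon electric dipole moment, and other lepton indices give the amplitude for $\mu\to e\gamma$.

We have not calculated the two-loop terms with additional Yukawa or scalar couplings. They form separate gauge-invariant sets and can be comparable when those couplings are of order one. We have also neglected terms of relative order $v^2/M^2$ and terms without chiral enhancement. For unequal masses the result is left as a sum of one-dimensional integrals.

\end{document}
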